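# Read's theorem on $L^p$: approximate identities with Burkholder's constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Read's theorem says that an algebra of Hilbert space operators with a contractive approximate identity has one satisfying $\|1-2x_t\|\le 1$. This is false on $L^p$ for $p\ne2$. We prove that every closed subalgebra of $B(L^p)$, $1<p<\infty$, with a contractive approximate identity has one satisfying
$$\|f(1-2x_t)\|\le (\max\{p,p'\}-1)\sup_{|z|\le1}|f(z)|$$
for all polynomials $f$. The constant is optimal for every $p$, and the case $p=2$ is Read's theorem. We also extend to $L^p$ the Blecher–Read description of right ideals with a contractive left approximate identity.

## 1. Introduction

Scalars are complex, and $1$ denotes the identity operator. We write *cai* and *bai* for contractive and bounded approximate identity.

### Previous results

The paper of Blecher and Read [BR] rests on the following theorem of Read ([Re]; Theorem 1.1 in [BR]).

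> A closed subalgebra of $B(H)$ with a cai has a cai $(x_t)$ with $\|1-2x_t\|\le1$.

Blecher and Read deduce that the numerical ranges of the $x_t$ can be confined to a thin wedge about $[0,1]$ [BR, Theorem 2.4]. They also show that the closed right ideals with a left cai are the closures of increasing unions of ideals $\overline{xA}$ with $\|1-2x\|\le1$ [BR, Theorems 1.2 and 2.15].

A short proof of Read's theorem is in [Bl], and Jordan and real versions are in [BW] and [BT]. The most general Banach algebra version that I know is due to Blecher and Ozawa [BO, Section 5]. It gives the same conclusion for a Banach algebra with a cai that is an $M$-ideal in its multiplier unitization.

Blecher and Phillips [BP] studied subalgebras of $B(L^p)$ with a cai. They showed that the $M$-ideal hypothesis can fail when $p\neq2$, for example for the compact operators on $L^p[0,1]$. Such an algebra may even have no nonzero accretive element. Sharp lower bounds for $\|1-T\|$, with $T$ compact on $L^p[0,1]$, are given by Shargorodsky and Sharia [SS]. To my knowledge, no form of Read's theorem covering all subalgebras of $B(L^p)$ with a cai was known.

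### New results

For $1<p<\infty$ and $p'=p/(p-1)$, put
$$\beta_p=\max\{p,p'\}-1,\qquad \rho_p=\|1-2\mathbb E\|_{B(L^p[0,1])},$$
where $\mathbb E\xi=\int_0^1\xi$. Note that $\beta_2=\rho_2=1$.

**Theorem A.** *Let $1<p<\infty$, let $\mu$ be any measure, and let $A\subset B(L^p(\mu))$ be a closed subalgebra with a cai. Let $\Omega\subset\mathbb C$ be a bounded open set containing the open interval $(0,1)$. Then $A$ has a cai each of whose terms $x$ satisfies*
$$\|f(x)\|\le\beta_p\sup_\Omega|f|\quad\text{for every polynomial } f, \tag{1.1}$$
$$\|1-2x\|\le\rho_p. \tag{1.2}$$
*If $A$ has a sequential cai, there is a single contraction $x\in A$ satisfying (1.1) and (1.2) such that the closed algebra generated by $x$ contains a cai for $A$. In particular $A=\overline{xA}=\overline{Ax}$.*

For the disc $\Omega=\Delta:=\{z:|1-2z|<1\}$, inequality (1.1) says that
$$\|f(1-2x)\|\le K\sup_{|z|\le1}|f(z)|\quad\text{for every polynomial } f \tag{1.3}$$
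with $K=\beta_p$. For $p=2$, Theorem A recovers Read's theorem and its wedge refinement, and our proof uses neither. The new content is the whole range $p\ne2$, with no extra hypothesis on $A$.

Both constants are optimal. The theorem fails for $p=1$, and it fails for bounded approximate identities.

**Theorem B.**

(a) *For each $1<p<\infty$ there is a nonzero commutative closed subalgebra of $B(\ell^p)$ with a cai in which no nonzero $x$ satisfies (1.3) with $K<\beta_p$.*

(b) *Every approximate identity $(x_t)$ of the compact operators on $L^p[0,1]$ has $\liminf_t\|1-2x_t\|\ge\rho_p$.*

(c) *There are nonzero commutative closed subalgebras, of $B(\ell^1)$ with a cai and of $B(\ell^2)$ with a bai, in which no nonzero $x$ satisfies (1.3) with any finite $K$.*

Fix $\Omega$ as in Theorem A. For a closed subalgebra $A\subset B(L^p(\mu))$, let $\mathcal P_A$ be the set of contractions $x\in A$ that satisfy (1.1) and (1.2) and generate a closed algebra with a cai. For $p=2$ and $\Omega=\Delta$ this is $\{x\in A:\|1-2x\|\le1\}$, by von Neumann's inequality and [BR, Lemma 2.1]. Thus the next theorem extends the right ideal statements of [BR, Theorems 1.2, 2.15 and 2.16(1)].

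**Theorem C.** *Let $1<p<\infty$ and let $A\subset B(L^p(\mu))$ be any closed subalgebra. A closed right ideal $J$ of $A$ has a left cai if and only if it is the closure of an upward directed union of ideals $\overline{xA}$ with $x\in\mathcal P_A$. If such a $J$ is separable, then $J=\overline{xA}$ for some $x\in\mathcal P_A$.*

Our last result is a version, for arbitrary algebras, of the unconditionality of monotone decompositions of $L^p$ [DO].

**Theorem D.** *Let $1<p<\infty$, let $A\subset B(L^p(\mu))$ be a closed subalgebra with a sequential cai, and let $\varepsilon>0$. Then $A$ has a cai $(e_n)_{n\ge1}$ such that, with $e_0=0$,*
$$\Big\|\sum_{k=1}^n\lambda_k(e_k-e_{k-1})+\lambda_{n+1}(1-e_n)\Big\|\le(1+\varepsilon)\beta_p$$
*for all $n$ and all scalars $|\lambda_k|\le1$.*

The proofs also give Theorems A, C and D for algebras acting on any closed subspace of $L^p(\mu)$, provided $p\notin\{4,6,8,\dots\}$.

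### Method

We use Burkholder's method to construct an equivalent linear norm $N$ on $B(L^p)$. In this norm every subalgebra with a cai satisfies an inequality of $M$-ideal type (Proposition 3.2), which takes the place of the hypothesis in [BO]. We then reduce the scalar part of an element of $A+\mathbb C1$ to zero in small steps, as in Cohen's factorization argument [Co], while controlling $N(f(x))$ for all $f$ at once.

### A reduction

Taking adjoints is an isometric anti-isomorphism of $B(L^p(\mu))$ onto $B(L^{p'}(\mu))$. Also $\beta_p=\beta_{p'}$ and $\rho_p=\rho_{p'}$. So Theorems A and D for $p=4,6,\dots$ follow from the same theorems for $p'\in(1,2)$. In Sections 2–4 we therefore assume:

> $p\notin\{4,6,8,\dots\}$, and $X$ is a nonzero closed subspace of $L^p(\mu)$.

We write $\beta=\beta_p$ and $\rho=\rho_p$.

Clearly $\rho\ge1$, and in fact $\rho>1$ for $p\ne2$. Indeed, if $\rho=1$, the involution $1-2\mathbb E$ is an isometry. Testing it on the indicator of $[0,t]$ gives $t(1-2t)^p+(1-t)(2t)^p=t$ for $0<t<1/2$. Hence $(2t)^p\sim2pt^2$ as $t\to0$, which forces $p=2$.

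## 2. A norm built from Burkholder's function

On $\mathbb C^2$ put
$$V_-(z,w)=|w|^p-\beta^p|z|^p,\qquad V_+(z,w)=\alpha\,(|w|-\beta|z|)(|z|+|w|)^{p-1},$$
where $\alpha=p\,(\beta/(\beta+1))^{p-1}$. We use the following theorem of Burkholder ([Bu2]; see also [Ba, §§1.1–1.2]).

> We have $V_-\le V_+$. Moreover $t\mapsto V_+(z+th,w+tk)$ is concave on $\mathbb R$ whenever $z,w,h,k\in\mathbb C$ and $|k|\le|h|$.

We need a function that is also convex in $w$. Burkholder's envelope construction provides one.

**Lemma 2.1.** *There is a continuous $U:\mathbb C^2\to\mathbb R$ such that:*

1. *$V_-\le U\le V_+$;*
2. *$U(az,bw)=|a|^pU(z,w)$ whenever $|a|=|b|$;*
3. *$U(z,\cdot)$ is convex;*
4. *$h\mapsto U(z+h,w+\lambda h)$ is concave on $\mathbb C$ whenever $|\lambda|\le1$.*

*Proof.* Put $U_0=V_-$ and
$$U_{n+1}(z,w)=\sup\ \mathbb E\,U_n(z+D,w+\lambda D).$$
The supremum is over $|\lambda|\le1$ and over finitely valued complex random variables $D$ of mean zero. Taking $D=0$ gives $U_n\le U_{n+1}$. Burkholder's theorem and Jensen's inequality give $U_n\le V_+$ by induction. Properties 2 and 3 pass from $U_n$ to $U_{n+1}$. Hence $U=\lim U_n$ has properties 1–3.

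In the limit, $\mathbb E\,U(z+D,w+\lambda D)\le U(z,w)$. Taking two-valued $D$ gives property 4.

Finally, $U$ is locally bounded, convex in $w$, and concave in $z$ (take $\lambda=0$). So it is locally Lipschitz in each variable, locally uniformly in the other, and is therefore continuous. ∎

In particular $|U(z,w)|\le \mathrm{const}\,(|z|^p+|w|^p)$. For $T\in B(X)$ define
$$\Phi(T)=\sup_{\xi\in X,\ \|\xi\|=1}\int U(\xi,T\xi)\,d\mu .$$
The function $\Phi$ is convex and bounded on bounded sets, hence continuous. It is unchanged when $T$ is multiplied by a unimodular scalar. By Lemma 2.1,
$$\Phi(0)=U(1,0)=:-\kappa<0,\qquad \Phi(\beta1)=U(1,\beta)\le0,\qquad \Phi(T)\ge\|T\|^p-\beta^p .$$
Therefore $\{\Phi\le0\}$ is the closed unit ball of a norm $N$ on $B(X)$, and for some constant $L$,
$$\beta^{-1}\|T\|\le N(T)\le L\|T\|,\qquad N(1)=\beta^{-1}. \tag{2.1}$$
Convexity of $\Phi$ on the segment from $0$ to $T$ gives, for $\gamma>0$,
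$$\Phi(T)\le\gamma\ \Longrightarrow\ N(T)\le1+\gamma/\kappa. \tag{2.2}$$

The next lemma reflects the link between contractive projections and conditional expectations [An]. The Fourier argument in its proof follows the method of the Plotkin–Rudin equimeasurability theorem (see [Ru]).

**Lemma 2.2.** *Let $P$ be a contractive projection on a closed subspace of some $L^p(\nu)$. Let $\xi,\eta\in\operatorname{ran}P$, $\zeta\in\ker P$ and $|\lambda|\le1$. Then*
$$\int U(\xi+\zeta,\eta+\lambda\zeta)\,d\nu\le\int U(\xi,\eta)\,d\nu, \tag{2.3}$$
$$\|\zeta-\xi\|\le\rho\,\|\zeta+\xi\|. \tag{2.4}$$

*Proof.* If $p=2$, then $U=V_\pm=|w|^2-|z|^2$ and $P$ is orthogonal, so both claims are immediate. We may thus assume that $p$ is not an even integer.

Put $k(z)=|z|^{p-2}\bar z$, with $k(0)=0$. For $g\in\operatorname{ran}P$ we have $\|g+t\zeta\|\ge\|g\|$ for all $t\in\mathbb C$. Differentiating at $t=0$ gives
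$$\int k(g)\,\zeta\,d\nu=0\qquad(g\in\operatorname{ran}P). \tag{2.5}$$

*Proof of (2.4).* Assume $\xi\neq0$, and give $\{\xi\ne0\}$ the probability measure $|\xi|^p\nu/\|\xi\|^p$. By (2.5), $D=\zeta/\xi$ has mean zero. Realizing the distribution of $D$ on $[0,1]$, we get $\mathbb E|D-1|^p\le\rho^p\,\mathbb E|D+1|^p$. Multiply by $\|\xi\|^p$, and use $\rho\ge1$ on the set $\{\xi=0\}$.

*Proof of (2.3).* Let $E=\{|\xi|+|\eta|>0\}$. Off $E$ we have $U(\zeta,\lambda\zeta)\le V_+(\zeta,\lambda\zeta)\le0=U(0,0)$. So it suffices to compare the integrals over $E$, and we may assume $\nu(E)>0$.

The set $E$ is $\sigma$-finite, and the sets $E\cap\{\eta+c\xi=0\}$, $c\in\mathbb C$, are pairwise disjoint. Hence for some $c$ the function $g=\eta+c\xi$ is nonzero almost everywhere on $E$. Give $E$ the probability measure $|g|^p\nu/\|g\|^p$. The random variables $Z=\xi/g$ and $D=\zeta/g$ have finite $p$th moments. We claim that $\mathbb E[D\mid Z]=0$.

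Define a complex measure on $\mathbb C$ by $m(S)=\mathbb E[\mathbf 1_S(Z)D]$. Hölder's inequality gives $\int(1+|z|)^{p-1}d|m|<\infty$. Applying (2.5) to $\xi-wg$ gives
$$\int k(z-w)\,dm(z)=0\qquad(w\in\mathbb C).$$
By Fubini's theorem, $\int(k*\varphi)\,dm=0$ for every Schwartz function $\varphi$ on $\mathbb C=\mathbb R^2$.

The function $k$ is homogeneous and smooth off $0$, so its distributional Fourier transform $\hat k$ is smooth off $0$ [Hö, Theorem 7.1.18]. Since $k(az)=k(a)k(z)$ for all $a\ne0$, the function $\hat k$ is either nowhere zero or identically zero on $\mathbb C\setminus\{0\}$. In the second case $k$ would be a polynomial on $\mathbb R^2$, and so would $|z|^p=zk(z)$. This is impossible because $p$ is not an even integer.

It follows that every $\psi$ with $\hat\psi\in C_c^\infty(\mathbb C\setminus\{0\})$ has the form $k*\varphi$, and hence $\int\psi\,dm=0$. So the continuous function $\hat m$ vanishes off $0$, and $m=0$. This proves the claim.

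Now apply Jensen's inequality to the conditional distribution of $D$ given $Z$. By property 4 of $U$,
$$\mathbb E\,U(Z+D,\,1-cZ+\lambda D)\le\mathbb E\,U(Z,\,1-cZ).$$
Since $1-cZ=\eta/g$, multiplying by $\|g\|^p$ and using property 2 gives the required inequality on $E$. ∎

## 3. An inequality of $M$-ideal type

We begin with three standard tools.

**Ultrapowers.** Let $\omega$ be an ultrafilter on a set $S$. With the coordinatewise lattice operations, the ultrapower $L^p(\mu)_\omega$ is a space $L^p(\nu)$ [He, Theorem 3.3]. It contains $X_\omega$ as a closed subspace, and $B(X)$ acts on $X_\omega$ coordinatewise. If $\xi,\eta\in X_\omega$ are represented by $(\xi_s)$ and $(\eta_s)$, then
$$\int U(\xi,\eta)\,d\nu=\lim_{s\to\omega}\int U(\xi_s,\eta_s)\,d\mu. \tag{3.1}$$
Indeed, the corresponding formula holds by definition for $|\ell|^p$ in place of $U$, when $\ell$ lies in the vector lattice generated by the four real coordinates of $\mathbb C^2$. By the lattice Stone–Weierstrass theorem, such functions $\ell$ approximate $(U^+)^{1/p}$ and $(U^-)^{1/p}$ uniformly on the unit sphere. Homogeneity then gives (3.1).

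**Convex combinations.** Let $(g_n)$ be a uniformly bounded sequence of functions on $S$. Suppose that $\lim_n\lim_\omega g_n=0$ for every ultrafilter $\omega$ on $S$. Then
$$\text{every tail of }(g_n)\text{ has convex combinations of arbitrarily small supremum norm.} \tag{3.2}$$
Indeed, $g_n\to0$ pointwise on the Stone–Čech compactification of $S$. So $g_n\to0$ weakly in $\ell^\infty(S)$ by dominated convergence, and Mazur's theorem applies.

**Lemma 3.1.** *Let $B\subset B(X)$ be a closed subalgebra with a sequential bai $(e_n)$. Then $e_n$ converges strongly on $X_\omega$ to a projection $P$ that does not depend on the choice of sequential bai. Moreover $aP=Pa=a$ for $a\in B$.*

*Proof.* Put $Y_1=\overline{\operatorname{span}}\,BX_\omega$ and $Y_0=\{\xi:B\xi=0\}$. Then $e_n\to1$ strongly on $Y_1$, and $e_n=0$ on $Y_0$. Let $\xi\in X_\omega$. By reflexivity, $(e_n\xi)$ has a weak cluster point $\xi_1\in Y_1$. Since $ae_n\to a$, we have $a\xi_1=a\xi$ for $a\in B$. Thus $X_\omega=Y_1\oplus Y_0$, and $P$ is the projection onto $Y_1$ along $Y_0$. ∎

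For the rest of Sections 3 and 4, $A\subset B(X)$ is a closed subalgebra, and $C$ is a convex set of contractions in $A$ that contains a cai for $A$. We call $e$ an *$\varepsilon$-unit for* $F\subset A$ if $\|ea-a\|\le\varepsilon$ and $\|ae-a\|\le\varepsilon$ for all $a\in F$.

**Proposition 3.2.** *Let $\mathcal K\subset A$ be compact and let $\varepsilon>0$. There is an $\varepsilon$-unit $e\in C$ for $\mathcal K$ such that $\|1-2e\|\le\rho+\varepsilon$ and*
$$N\big(a+\sigma e+\lambda(1-e)\big)\le\max\{N(a+\sigma1),|\lambda|\}+\varepsilon \tag{3.3}$$
*for all $a\in\mathcal K$ and all scalars $|\sigma|,|\lambda|\le2$.*

*Proof.* The expressions involved are Lipschitz in $(a,\sigma,\lambda)$, uniformly over contractions $e$. By compactness it suffices to treat finitely many triples $(a_j,\sigma_j,\lambda_j)$.

Divide the $j$th triple by $\max\{N(a_j+\sigma_j1),|\lambda_j|\}+\varepsilon/2$ and use (2.2). This reduces the proposition to the following statement. Suppose that $T_j=a_j+\sigma_j1$ satisfies $\Phi(T_j)\le0$, that $|\lambda_j|\le1$, and that $\gamma>0$. Then there is a $\gamma$-unit $e\in C$ for the $a_j$ such that $G_e\le\gamma$ on the unit sphere $S$ of $X$, where
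$$G_e(\xi)=\big(\|(1-2e)\xi\|-\rho\big)^++\sum_j\Big(\int U\big(\xi,\,(a_j+\sigma_je+\lambda_j(1-e))\xi\big)\,d\mu\Big)^+ .$$
By property 3 of $U$, $G_e(\xi)$ is convex in $e$.

Choose inductively $e_n\in C$ to be a $1/n$-unit for the $a_j$ and for $e_1,\dots,e_{n-1}$. Then $(e_n)$ is a cai for the closed algebra $B$ generated by the $a_j$ and the $e_n$.

Let $\omega$ be an ultrafilter on $S$, and let $\hat\xi\in X_\omega$ be the unit vector represented by the family $(\xi)_{\xi\in S}$. Let $P$ be the projection of Lemma 3.1, which is contractive. Put $\xi_1=P\hat\xi$ and $\zeta=(1-P)\hat\xi$. The map $\eta\mapsto\int U(\hat\xi,\eta)\,d\nu$ is convex and locally bounded, hence continuous. So (3.1) and Lemma 3.1 give
$$\lim_n\lim_\omega G_{e_n}=\big(\|\zeta-\xi_1\|-\rho\big)^++\sum_j\Big(\int U(\xi_1+\zeta,\,T_j\xi_1+\lambda_j\zeta)\,d\nu\Big)^+ .$$

The first term vanishes by (2.4). Since $T_j\xi_1\in\operatorname{ran}P$, inequality (2.3) bounds the $j$th integral by $\int U(\xi_1,T_j\xi_1)\,d\nu$. This is at most $0$, by (3.1), homogeneity and $\Phi(T_j)\le0$. So the iterated limit is $0$ for every $\omega$.

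By (3.2) and convexity in $e$, some convex combination $e$ of the $e_n$ with $n\ge1/\gamma$ has $G_e\le\gamma$. This $e$ lies in $C$ and is a $\gamma$-unit for the $a_j$. ∎

**Proof of Theorem D.** Let $(c_n)$ be a cai, and let $C$ be the unit ball of $A$. Write $T_n$ for the operator in the statement, so that $T_0=\lambda_11$ and $N(T_0)\le1$.

Suppose $e_1,\dots,e_n$ have been chosen. Then $T_n=a+\lambda_{n+1}1$, where $a$ ranges over a compact subset of $A$ as the $\lambda_k$ vary. Also
$$T_{n+1}=a+\lambda_{n+1}e_{n+1}+\lambda_{n+2}(1-e_{n+1}).$$
Put $\varepsilon_n=2^{-n-1}\varepsilon$. By Proposition 3.2, choose an $\varepsilon_n$-unit $e_{n+1}$ for $c_1,\dots,c_{n+1}$ such that $N(T_{n+1})\le\max\{N(T_n),1\}+\varepsilon_n$ for all choices of the $\lambda_k$. Then $(e_n)$ is a cai, and $N(T_n)\le1+\varepsilon$ for all $n$. Now use (2.1). ∎

## 4. Proof of Theorem A

Shrinking $\Omega$ strengthens (1.1). Replacing $\Omega$ by
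$$\{s+it:\ 0<s<1,\ |t|<\operatorname{dist}(s,\mathbb C\setminus(\Omega\cap\Delta))\},$$
we may assume that $\Omega$ is a simply connected domain with $(0,1)\subset\Omega\subset\Delta$.

Let $\mathcal S$ be the set of holomorphic functions $f$ on $\Omega$ with $|f|\le1$. It is compact for locally uniform convergence. Spectra and the holomorphic functional calculus are taken in the Banach algebra $A+\mathbb C1\subset B(X)$, in which $A$ is an ideal.

**Lemma 4.1.** *Let $0<s'<s<1$, and let $x\in s1+A$ have spectrum in $\Omega$. Let $F\subset A$ be finite and let $\varepsilon>0$. There is an $\varepsilon$-unit $e\in C$ for $F$ such that*
$$x'=x-(s-s')(1-e)\in s'1+A$$
*has spectrum in $\Omega$ and, for every $f\in\mathcal S$:*

(a) $N(f(x'))\le\max\{N(f(x)),\ \max_{[s',s]}|f|\}+\varepsilon$;

(b) $\|f(x')-f(x)\|\le2\max_{[s',s]}|f'|+\varepsilon$;

(c) $\|(f(x')-f(x))b\|\le\varepsilon$ *and* $\|b(f(x')-f(x))\|\le\varepsilon$ *for* $b\in F$.

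*Proof.* Choose an open set $O\supset\operatorname{Sp}(x)\cup[s',s]$ with $\overline O\subset\Omega$. Put
$$r=\operatorname{dist}([s',s],\mathbb C\setminus O),\qquad M=9/r^2 .$$
Let $h=(s-s')/n$, where $n$ is large enough that $4h\le r$. The numbers $r$ and $M$ do not depend on $n$.

*One small step.* Suppose $t,t-h\in[s',s]$ and $y=t1+a$, with $a\in A$ and $\operatorname{Sp}(y)\subset O$. For $e\in C$ put $q=1-e$ and $y'=y-hq$.

For $z\notin O$ put $w=z-t$, $R=(w-a)^{-1}$ and $R'=(w+hq)^{-1}$. We have $|w|\ge r$ and $\|R'\|\le2/r$, and $R$ is bounded on $\mathbb C\setminus O$. With $Q=R+R'-w^{-1}$, direct multiplication gives
$$(z-y')Q=1+hw^{-1}(qaR+aqR'),\qquad Q(z-y')=1+hw^{-1}(Raq+R'qa).$$
So if $\|qa\|+\|aq\|$ is sufficiently small, then $\operatorname{Sp}(y')\subset O$, and $(z-y')^{-1}-Q$ is as small as we wish, uniformly for $z\notin O$. Integrating over a fixed cycle that surrounds $\overline O$ in $\Omega$, we can thus ensure that
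$$\|f(y')-f(y)-f(t1-hq)+f(t)1\|\le h^2/r^2\qquad(f\in\mathcal S).$$

By Cauchy's estimates, the $k$th Taylor coefficient of $f$ at $t$ has modulus at most $r^{-k}$. Since $\|hq\|\le2h\le r/2$, it follows that
$$\|f(t1-hq)-f(t)1+hf'(t)q\|\le 8h^2/r^2,\qquad |f(t-h)-f(t)+hf'(t)|\le Mh^2 .$$
Hence, whenever $e$ is a sufficiently accurate unit for $a$,
$$\|f(y')-f(y)+hf'(t)(1-e)\|\le Mh^2\qquad(f\in\mathcal S). \tag{4.1}$$

The set $\{f(y)-f(t)1:f\in\mathcal S\}$ is compact. It lies in $A$ because $f(z)-f(t)$ is divisible by $z-t$. Apply Proposition 3.2 to the union of this set with $F\cup\{a\}$, and use (3.3) with $\sigma=f(t)$ and $\lambda=f(t)-hf'(t)$. Here $|\lambda|\le1+h/r\le2$. We obtain an $h$-unit $e\in C$ for $F$ such that $\operatorname{Sp}(y')\subset O$, (4.1) holds, and
$$N\big(f(y)-hf'(t)(1-e)\big)\le\max\{N(f(y)),\ |f(t-h)|+Mh^2\}+h^2$$
for all $f\in\mathcal S$. Together with (4.1) and (2.1), this gives
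$$N(f(y'))\le\max\{N(f(y)),\ |f(t-h)|\}+(1+M+LM)h^2. \tag{4.2}$$

*Iteration.* Starting from $y=x$ and $t=s$, perform the step $n$ times, obtaining $e_1,\dots,e_n$. The final element is $x'=x-(s-s')(1-e)$, where $e=\frac1n\sum e_j\in C$ is an $h$-unit for $F$.

Since $nh\le1$, inequality (4.2) gives (a) with error at most $(1+M+LM)h$. Summing (4.1) gives (b) with error at most $Mh$. It also gives (c) with bound $h(1/r+M\|b\|)$. Take $n$ large. ∎

The errors in Lemma 4.1 will be absorbed by maintaining a strict inequality. If $p\ne2$, let $\mathcal F=\mathcal S$. If $p=2$, let $\mathcal F=\{\phi\}$, where $\phi$ is a conformal map of $\Omega$ onto the open unit disc. Call $x\in A+\mathbb C1$ *good* if
$$\operatorname{Sp}(x)\subset\Omega\quad\text{and}\quad\sup_{f\in\mathcal F}N(f(x))<1 .$$
By (2.1), $s1$ is good for every $s\in(0,1)$. Every good $x$ satisfies
$$\|f(x)\|\le\beta\qquad(f\in\mathcal S). \tag{4.3}$$
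For $p\ne2$ this follows from (2.1). For $p=2$ it is von Neumann's inequality, applied to $f\circ\phi^{-1}$ and the strict contraction $\phi(x)$.

**Lemma 4.2.** *In Lemma 4.1, if $x$ is good and $\varepsilon$ is sufficiently small, then $x'$ is good.*

*Proof.* Let $\theta=\sup_{f\in\mathcal F}N(f(x))<1$, and choose $\gamma>0$ with $\theta+2L\gamma<1$. The set
$$\mathcal S_\gamma=\{f\in\mathcal S:\max_{[s',s]}|f'|\ge\gamma\}$$
is compact and contains no constant function. By the maximum principle there is $\theta'<1$ such that $|f|\le\theta'$ on $[s',s]$ for all $f\in\mathcal S_\gamma$.

For $f\in\mathcal F\cap\mathcal S_\gamma$, part (a) gives $N(f(x'))\le\max\{\theta,\theta'\}+\varepsilon$. For the other $f\in\mathcal F$, part (b) gives $N(f(x'))\le\theta+L(2\gamma+\varepsilon)$. Both bounds are below $1$ for small $\varepsilon$. ∎

**Construction of the cai.** Fix a finite set $F\subset A$ and $\tau\in(0,1)$. If $p=2$, let $C$ be the unit ball of $A$. If $p\ne2$, let
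$$C=\{e\in A:\ \|e\|\le1,\ \|1-2e\|\le\rho+\tau(\rho-1)\}.$$
This set is convex. Since $\rho>1$, it contains a cai, by Proposition 3.2 applied with the unit ball in place of $C$.

Put $s_k=2^{-k}(1-\tau)$ and $x_0=s_01$. By Lemmas 4.1 and 4.2, choose inductively $\tau$-units $e_k\in C$ for $F$ such that
$$x_k=x_{k-1}-s_k(1-e_k)=s_k1+\sum_{j=1}^ks_je_j$$
is good for every $k\ge1$. Then $x_k$ converges in norm to the contraction
$$x=(1-\tau)\sum_{j\ge1}2^{-j}e_j\in A .$$

Passing to the limit in (4.3) gives (1.1). If $p=2$, then (1.2) follows from (1.1), because $\Omega\subset\Delta$. If $p\ne2$, then
$$\|1-2x\|\le\tau+(1-\tau)\big(\rho+\tau(\rho-1)\big)\le\rho .$$
For $b\in F$, both $\|xb-b\|$ and $\|bx-b\|$ are at most $\tau(1+\|b\|)$. So the elements $x$, indexed by the pairs $(F,\tau)$, form the required cai.

**The sequential case.** Let $(c_n)$ be a cai for $A$. Run the same construction, but at stage $k$ add $c_1,\dots,c_k$ to $F$ and also require $\varepsilon\le2^{-k}$.

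The polynomials $(1-z)^n$ belong to $\mathcal S$. So Lemma 4.1(c) gives
$$\|((1-x)^n-(1-x_k)^n)c_i\|\le2^{-k}\qquad(k\ge i,\ n\ge1).$$
For fixed $k$ we have $(1-x_k)^n\to0$, since $1-x_k$ has spectral radius below $1$. Hence $(1-x)^nc_i\to0$ for each $i$, and in the same way $c_i(1-x)^n\to0$. As $\|(1-x)^n\|\le\beta$, the elements
$$u_n=1-(1-x)^n$$
form a bai for $A$. They are polynomials in $x$ without constant term.

By Lemma 3.1, $u_n-c_n\to0$ strongly on every ultrapower of $X$. Apply (3.2) to the functions $\xi\mapsto\|(u_n-c_n)\xi\|$ on the unit sphere of $X$. For each $k$ we obtain a convex combination $v_k$ of $\{u_n:n\ge k\}$ with $\|v_k\|\le1+1/k$. Then $v_k/(1+1/k)$ is a cai for $A$ lying in the algebra generated by $x$. This proves Theorem A. ∎

## 5. Proof of Theorem B

For (a) and (c) we use multipliers of a Schauder basis, a familiar source of counterexamples in functional calculus (see [BC]).

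Let $1\le p<\infty$, and let $(h_k)_{k\ge0}$ be a basis of a Banach space. Let $P_k$ be its partial sum projections, $b=\sup_k\|P_k\|$, and $Z_n=\operatorname{span}\{h_0,\dots,h_n\}$. Let $\chi\in[1,\infty]$ be the supremum of the norms of the maps $h_k\mapsto\epsilon_kh_k$ on $Z_n$, over all $n$ and all signs $\epsilon_k=\pm1$.

Let $X$ be the $\ell^p$-sum that has one copy of $Z_n$ for each $n$ and each sequence of rationals $1>s_0>\dots>s_n>0$. For a function $g$ on $[0,1]$, let $M_g$ act on that copy by $h_k\mapsto g(s_k)h_k$. On that copy,
$$M_g=\sum_{k<n}\big(g(s_k)-g(s_{k+1})\big)P_k+g(s_n)P_n .$$
So for Lipschitz $g$ with $g(0)=0$,
$$\|g\|_\infty\le\|M_g\|\le b\int_0^1|g'| .$$

Let $A$ be the closure of the algebra of these operators. Each element of $A$ is $M_g$ for some continuous $g$ with $g(0)=0$. Put $g_m(s)=\min\{ms,1\}$. The upper estimate gives $\|M_{g_m}\|\le b$ and $\|M_g-M_{g_m}M_g\|\le2b\operatorname{Lip}(g)/m$. So $(M_{g_m})$ is an approximate identity for $A$ bounded by $b$.

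**Claim.** *If a nonzero $x\in A$ satisfies (1.3), then $K\ge\chi$.*

*Proof.* Write $1-2x=M_w$. Then $w$ is continuous, $w(0)=1$ and $w\not\equiv1$. Since $M_w$ is power bounded, $|w|\le1$. Choose $0\le t_0<t_1<1$ with $w(t_0)=1$ and $w\ne1$ on $(t_0,t_1]$.

For $0<r<1$ put $B_r(z)=(z-r)/(1-rz)$. Then $B_r(1)=1$, while $B_r(z)\to-1$ as $r\to1$ for each fixed $z\ne1$.

Fix signs $\epsilon_0,\dots,\epsilon_n$, a number $\delta>0$, and a rational $s_0\in(t_0,t_1)$. For $j=1,\dots,n$ in turn, choose $r_j$ close to $1$ and then a rational $s_j\in(t_0,s_{j-1})$ close to $t_0$. In this way we arrange that
$$|B_{r_j}(w(s_k))+1|<\delta\quad(k<j),\qquad |B_{r_j}(w(s_k))-1|<\delta\quad(k\ge j).$$
The Blaschke product
$$f=\epsilon_n\prod_{j:\ \epsilon_j\ne\epsilon_{j-1}}B_{r_j}$$
then satisfies $|f(w(s_k))-\epsilon_k|\le n\delta$ for every $k$. It is a uniform limit of polynomials on the closed unit disc. So by (1.3), the map $h_k\mapsto f(w(s_k))h_k$ has norm at most $K$ on $Z_n$. Letting $\delta\to0$ proves the claim. ∎

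**Proof of (a).** Take the Haar basis of $L^p[0,1]$. Then $b=1$. The space $Z_n$ consists of the step functions on a partition into $n+1$ intervals, so $X$ is isometric to $\ell^p$. Burkholder proved that the unconditional constant of the Haar basis of real $L^p[0,1]$ is $\beta_p$ ([Bu1]; see [Ba, §1.1]). Hence $\chi\ge\beta_p$.

**Proof of (c).** The Haar basis of $L^1[0,1]$ has $b=1$ and $\chi=\infty$. With $p=1$ it gives the example on $\ell^1$. A conditional basis of Hilbert space [LT, Section 2.b] has $b<\infty$ and $\chi=\infty$. With $p=2$ it gives the example on $\ell^2$.

**Proof of (b).** This also follows from [SS, Section 3]; we include the short argument. Let $x$ be compact, let $\|\xi\|=1$, and put $\xi_n(t)=\xi(nt\bmod1)$. Each $\xi_n$ has the same distribution as $\xi$, and $\xi_n\to(\mathbb E\xi)\mathbf 1$ weakly. So $x\xi_n\to(\mathbb E\xi)x\mathbf 1$ in norm, and
$$\|1-2x\|\ge\|\xi-2\mathbb E\xi\|-2\|x\mathbf 1-\mathbf 1\| .$$
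Take the supremum over $\xi$, and note that $x_t\mathbf 1\to\mathbf 1$ for any approximate identity of the compact operators. ∎

## 6. Proof of Theorem C

We first pass from a left cai to a two-sided one. On Hilbert space this is done by the theory of hereditary subalgebras of Blecher, Hay and Neal [BHN]. The following argument needs only uniform convexity of the dual, so it applies to $L^p(\mu)$ and its closed subspaces.

**Lemma 6.1.** *Let $X^*$ be uniformly convex, let $J\subset B(X)$ be a closed subalgebra with a left cai, and let $b_1,b_2,\dots\in J$. There are contractions $d_m\in J$ such that, for each $k$,*
$$d_mb_k\to b_k,\qquad d_md_k\to d_k,\qquad d_kd_m\to d_k\qquad(m\to\infty).$$

*Proof. Step 1.* Let $F\subset J$ be finite and let $0<\varepsilon<1$. We find a contraction $a\in J$, a finite set $G\subset J$ and $\gamma>0$ such that:

- $\|ab-b\|\le\varepsilon$ for $b\in F$;
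- $\|a(1-c)\|\le2\varepsilon$ for every contraction $c$ satisfying $\|cg-g\|\le\gamma$ for all $g\in G$.

By uniform convexity there is $\delta>0$ such that, for $\varphi,\psi\in X^*$,
$$\|\psi\|\le\|\varphi\|\le1,\quad \|\varphi-\psi\|>\varepsilon\quad\Longrightarrow\quad\|\tfrac12(\varphi+\psi)\|\le\|\varphi\|-\delta .$$
Take an integer $n\ge6/(\varepsilon\delta)$ and put $\gamma=1/n$. Choose $e_0,\dots,e_n$ from the left cai so that $\|e_jb-b\|\le\varepsilon$ for $b\in F$, and $\|e_je_{j-1}-e_{j-1}\|\le\gamma$ for $j\ge1$. Put $a=\frac1n\sum_{j=1}^ne_j$ and $G=\{e_0,\dots,e_{n-1}\}$. The first requirement holds.

Let $c$ be as in the second requirement. Let $\varphi\in X^*$ with $\|\varphi\|\le1$, and put $\varphi_j=\varphi\circ e_j$. Since $\|e_j\frac{1+c}2e_{j-1}-e_{j-1}\|\le2\gamma$, we have
$$\|\varphi_{j-1}\|\le\|\tfrac12(\varphi_j+\varphi_j\circ c)\|+2\gamma\le\|\varphi_j\|+2\gamma .$$
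The last bound improves by $\delta$ whenever $\|\varphi_j\circ(1-c)\|>\varepsilon$. Summing over $j=1,\dots,n$ shows that this happens for at most $3/\delta$ indices. Hence
$$\|\varphi\circ a(1-c)\|\le\varepsilon+6/(n\delta)\le2\varepsilon .$$

*Step 2.* Apply Step 1 inductively to obtain triples $(a_m,G_m,\gamma_m)$. At stage $m$, let $F$ consist of $b_1,\dots,b_m$, of $a_1,\dots,a_{m-1}$, and of $G_{m-1}$. Take $\varepsilon=\min\{2^{-m-1},\gamma_{m-1}\}$, where $G_0=\emptyset$ and $\gamma_0=1$. Then
$$a_mb_k\to b_k,\qquad a_ma_k\to a_k,\qquad\|a_m(1-a_{m+1})\|\le2^{-m}.$$
The last estimate shows that the norm limits $d_k=\lim_ma_ka_{k+1}\cdots a_m$ exist, and that $\|d_k-a_k\|\le2^{1-k}$. Each $d_k$ is a contraction in $J$.

It follows that $d_mb_k\to b_k$ and $d_ma_k\to a_k$. Since $d_k=a_kd_{k+1}$, we get $d_md_k\to d_k$. Finally, $d_k=a_k\cdots a_{m-1}d_m$ for $m>k$, so
$$\|d_kd_m-d_k\|\le\|d_k-a_k\cdots a_{m-1}\|\to0. \qquad ∎$$

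**Proof of Theorem C.** Suppose $J$ has a left cai, and let $b_1,b_2,\dots\in J$. Take $(d_m)$ from Lemma 6.1. It is a sequential cai for the closed algebra $B\subset J$ that it generates. Theorem A gives $x\in B\cap\mathcal P_A$ with $B=\overline{xB}$. Hence
$$b_k=\lim_md_mb_k\in\overline{xA}\subset J\qquad\text{for all }k .$$
So every countable subset of $J$ lies in an ideal $\overline{xA}$ with $x\in J\cap\mathcal P_A$. These ideals therefore form an upward directed family with union $J$. If $J$ is separable, one of them equals $J$.

Conversely, let $x\in\mathcal P_A$, and let $(e_t)$ be a cai for the closed algebra generated by $x$. Then $x=\lim xe_t\in\overline{xA}$, so that algebra lies in $\overline{xA}$. Thus $(e_t)$ is a left cai for $\overline{xA}$. The closure of an upward directed union of right ideals with left cais again has a left cai. ∎
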